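\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MIX}{\mathrm{MIX}}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\MCFLwn}{\mathrm{MCFL}_{\mathrm{wn}}}
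\newcommand{\LM}{\mathcal{L}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\proofheading}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}

\title{The Kanazawa--Salvati Conjecture for Intersections and Higher Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\MIX_n$ be the language of words over $n$ letters in which all letters occur equally often. It is a word problem of $\Z^{n-1}$. Yuyama recently proved that $\MIX_4$ is not a well-nested multiple context-free language. We prove that, for every $n\geq 2$, the language $\MIX_n$ is not an intersection of fewer than $n-1$ such languages. This is optimal, since $n-1$ context-free languages suffice, and the case $n=3$ is the Kanazawa--Salvati conjecture. The same bound holds at every order of the linear macro hierarchy, which is obtained from the regular tree languages by iterating linear nondeleting second-order substitution. This hierarchy contains the well-nested multiple context-free languages at order two, all of Weir's control hierarchy, and some languages that are not indexed. Our counterexample words approximate a closed path that is generic in the sense of Baire category.
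\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Sigma$ be a finite alphabet, let $d\geq1$, and let $\psi\colon\Sigma^*\to\Z^d$ be a surjective monoid homomorphism. We study the word problem $W_\psi=\psi^{-1}(0)$. The main example, with $d=n-1$, is
\[
 \MIX_n=\{w\in\{a_1,\dotsc,a_n\}^*\mid |w|_{a_1}=\dotsb=|w|_{a_n}\}.
\]
We write $\MIX=\MIX_3$. Membership in $W_\psi$ amounts to $d$ linear equations between letter counts, with the letters in arbitrary order. We ask how many of these equations one grammar can check.

\subsubsection{The Kanazawa--Salvati conjecture}

Salvati showed that $\MIX$ is generated by a multiple context-free grammar (MCFG) \cite{Sal15}. Kanazawa and Salvati showed that it is not a tree-adjoining language \cite{KS12}, which excludes well-nested MCFGs of dimension two. The Kanazawa--Salvati conjecture says that well-nested MCFGs of every dimension fail as well. Writing $\MCFLwn$ for the class of languages they generate, it reads $\MIX\notin\MCFLwn$.

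The closest earlier result is due to Yuyama, who proved that $\MIX_n\notin\MCFLwn$ for $n\geq4$ and left $n=3$ open \cite[Theorem~B and Section~4]{Yuy26}. His proof is a reduction to the theorem of Bishop, Elder, Evetts, Gallot, and Levine that no non-branching MCFG generates $\MIX_2$ \cite{BEEGL}.

\subsubsection{Intersections}

Liu and Weiner proved that the intersections of $p$ context-free languages form a strict hierarchy as $p$ grows \cite{LW73}. Brough gave a more detailed proof and showed that the word problem of $\Z^d$ requires exactly $d$ context-free languages \cite{Bro14}. Their witnesses are bounded languages such as
\[
 \{a_1^{n_1}\dotsm a_d^{n_d}\,b_1^{n_1}\dotsm b_d^{n_d}\mid n_1,\dotsc,n_d\geq0\}.
\]
A single non-branching well-nested MCFG generates this language, so it gives no lower bound for $\MCFLwn$.

\subsubsection{Higher orders}

A context-free grammar turns a derivation tree into a word. A well-nested MCFG can be viewed as working in two stages: it builds a tree by substituting contexts for nodes, and then turns that tree into a word \cite{Kan09}. Allowing $k$ stages, none of which copies or deletes, gives a class $\LM_k$, defined in Subsection~\ref{sec:hierarchy}. We call $\LM=\bigcup_k\LM_k$ the \emph{linear macro hierarchy}. The construction is the linear nondeleting version of the iterated substitutions of Engelfriet--Schmidt and Damm \cite{ES77,Dam82}. It also underlies the multi-dimensional trees studied by Rogers and Kanazawa \cite{Rog03,Kan13}.

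We have $\MCFLwn\subseteq\LM_2$, and $\LM_3$ already contains languages that are not indexed. Moreover, $\LM$ contains Weir's control hierarchy \cite{Wei92}, another standard extension of the tree-adjoining languages. We verify these facts in the appendices.

\subsection{Main results}

Our first theorem says that a language in $\LM$ enforces at most one of the equations defining $W_\psi$, and that a non-branching MCFG enforces none.

\begin{maintheorem}\label{thm:A}
Let $q\geq1$ and $0\leq p\leq q$. Let $L_1,\dotsc,L_q\in\LM$ be languages over $\Sigma$ that contain $W_\psi$, and suppose that $L_i$ is generated by a non-branching MCFG whenever $i>p$. Then $\psi(L_1\cap\dotsb\cap L_q)$ contains a subgroup of $\Z^d$ of rank at least $d-p$.
\end{maintheorem}

This determines the number of languages needed. Let $\CFL$ be the class of context-free languages.

\begin{maintheorem}\label{thm:B}
Let $\mathcal C$ be any class with $\CFL\subseteq\mathcal C\subseteq\LM$, such as $\MCFLwn$. The least number of languages in $\mathcal C$ whose intersection is $W_\psi$ equals $d$. In particular, for $\MIX_n$ it equals $n-1$.
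\end{maintheorem}

For $n=4$, this strengthens Yuyama's theorem from one well-nested language to the intersection of two languages of arbitrary order. For $n=3$, it shows that $\MIX\notin\LM$. Thus the Kanazawa--Salvati conjecture holds at every order, and $\MIX$ lies in no level of Weir's hierarchy.

\subsection{The idea of the proof}

A word in a language of $\LM_k$ comes with trees $t_k,\dotsc,t_0$, where $t_0$ is the word itself. Each subtree of each $t_j$ is responsible for a set of positions of the word. Suppose that these sets have $\psi$-value nearly zero for all subtrees of $t_k$. We show that, if $d\geq2$ and the word follows a suitable closed path, then the same holds for $t_{k-1}$. After $k$ steps it holds for all suffixes of the word, which is absurd. The argument works in every two-dimensional quotient of $\R^d$ at once, and this allows us to treat intersections.

Several ingredients have precedents. Zigzags on many scales were used by Chistikov and Vyalyi \cite{CV20} and in \cite{BEEGL} to obstruct the erasure of a word, a few letters at a time, using boundedly many intervals. Our Jump Theorem is an obstruction of this kind in which large pieces may also be erased at once. Its category argument is modeled on Banach's construction of nowhere differentiable functions \cite{Ban31}. The pumping argument is Parikh's \cite{Par66}, and counting dimensions of linear sets follows \cite{LW73,Bro14}.

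\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines the hierarchy and establishes the properties we need. Sections~\ref{sec:A} and~\ref{sec:B} prove the two main theorems, and Section~\ref{sec:conclusion} describes the limits of the method. The appendices place well-nested MCFGs and control grammars in the hierarchy.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linear macro hierarchy}\label{sec:hierarchy}

Trees are finite, ordered, and labeled by a finite ranked alphabet. The \emph{subtree} at a node consists of that node and all its descendants. A tree is \emph{monadic} if every node has at most one child. We identify a word $a_1\dotsm a_n$ with the monadic tree $a_1(\dotsm a_n(\#)\dotsm)$. Its \emph{positions} are the nodes other than the end marker $\#$.

An \emph{$r$-context} is a tree with $r$ special leaves $y_1,\dotsc,y_r$, called \emph{holes}, each occurring exactly once. In particular, $y_1$ alone is a $1$-context.

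\begin{definition}
A \emph{linear macro morphism}, or simply a \emph{morphism}, $\varphi$ from $\Gamma$ to $\Delta$ assigns to each $\sigma\in\Gamma$ of rank $n$ a context $\varphi_\sigma$ over $\Delta\cup\{x_1,\dotsc,x_n\}$ in which each $x_i$ labels exactly one node. This node may have any number of children.

For $t=\sigma(s_1,\dotsc,s_n)$, the context $\varphi(t)$ is obtained from $\varphi_\sigma$ by replacing each node $x_i$ by $\varphi(s_i)$, the $j$-th child of $x_i$ taking the place of the hole $y_j$ of $\varphi(s_i)$. It is defined when each $\varphi(s_i)$ is defined and has as many holes as $x_i$ has children. For a tree language $T$, let $\varphi(T)$ consist of those $\varphi(t)$, $t\in T$, that are defined and have no holes.
\end{definition}

\begin{definition}
A \emph{presentation of order $k$} of a tree language $T$ is an expression
\[
 T=\varphi_1(\varphi_2(\dotsm\varphi_k(\Reg)\dotsm)),
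\]
where $\Reg$ is a regular tree language and the $\varphi_j$ are morphisms. The class $\LM_k$ consists of the languages of words that have a presentation of order $k$, and $\LM=\bigcup_{k\geq0}\LM_k$.
\end{definition}

The identity is a morphism, so $\LM_k\subseteq\LM_{k+1}$. Adding a new unary root $\top$ to every tree of $T$ does not increase the order: add this root to the trees of $\Reg$, and let every morphism send $\top$ to $\top(x_1)$.

\begin{proposition}\label{prop:inclusions}
\leavevmode
\begin{enumerate}
\item $\MCFLwn\subseteq\LM_2$. The language of a non-branching MCFG has a presentation of order $2$ in which $\Reg$ consists of monadic trees.
\item The $k$-th level of Weir's control hierarchy is contained in $\LM_k$.
\end{enumerate}
\end{proposition}

These are versions of known correspondences \cite{Kan09,Rog03}. Appendices~\ref{app:wn} and~\ref{app:weir} prove them for the definitions used here.

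\subsection{Towers and origins}

A \emph{tower} of a presentation is a sequence of trees $t_k,\dotsc,t_0$ with $t_k\in\Reg$ and $t_{j-1}=\varphi_j(t_j)$. A node of $t_j$ labeled $\sigma$ contributes to $t_{j-1}$ exactly one copy of each node of $(\varphi_j)_\sigma$ other than the variables and holes. We call it the \emph{origin} of these copies. By iteration, each node of $t_0$ has an origin in each $t_j$; in $t_0$ it is its own origin.

Suppose that $t_0$ is a word. For a node $u$ of $t_j$, let $X(u)$ be the set of positions whose origin in $t_j$ belongs to the subtree at $u$.

\begin{lemma}\label{lem:tower}
For each presentation of a language of words there is an integer $c\geq1$ such that the following hold in every tower.
\begin{enumerate}
\item Each node has at most $c$ children and is the origin of at most $c$ positions.
\item Each set $X(u)$ is a union of at most $c$ intervals of positions.
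\item Let $x$ be a node of $t_{j-1}$, and let $v$ be a node of $t_j$ whose subtree does not contain the origin of $x$. Then $X(v)$ is contained in $X(x)$ or is disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because the alphabets are finite.

Let $s$ be the subtree of $t_j$ at $v$, and let $Y(v)$ be the set of nodes of $t_{j-1}$ with origin in $s$. Then $X(v)$ is the set of positions with origin in $Y(v)$. The elements of $Y(v)$ are the nodes of $\varphi_j(s)$ other than its holes, and this context is inserted into $t_{j-1}$ as a whole. Its number of holes depends only on the label of $v$. Hence $Y(v)$ is either empty or a subtree of $t_{j-1}$ from which boundedly many subtrees have been removed.

Assertion (ii) now follows by induction on $j$, starting from the suffixes of $t_0$. In (iii), the set $Y(v)$ is connected and avoids $x$. It therefore lies entirely inside or entirely outside the subtree at $x$.
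\end{proof}

\subsection{Closure properties and pumping}

A \emph{relabeling} is a rank-preserving map between ranked alphabets, applied to trees node by node.

\begin{lemma}\label{lem:closure}
Let $T$ be a tree language over $\Delta$ with a presentation of order $k$. Let $\kappa\colon\Delta'\to\Delta$ be a relabeling, and let $Q$ be a regular tree language over $\Delta'$. Then $\kappa^{-1}(T)\cap Q$ has a presentation of order $k$. Each of its towers becomes, after relabeling, a tower of the given presentation with the same origins.
\end{lemma}

\begin{proof}
The case $k=0$ is standard. Let $k\geq1$, and write $T=\varphi(T_1)$, where $\varphi=\varphi_1$ goes from $\Gamma$ to $\Delta$. Let $\Gamma'$ consist of the pairs $(\sigma,C)$, where $C$ is obtained from $\varphi_\sigma$ by replacing each occurrence of a label from $\Delta$ by one of its $\kappa$-preimages. Give $(\sigma,C)$ the rank of $\sigma$, and put $\kappa'(\sigma,C)=\sigma$ and $\varphi'_{(\sigma,C)}=C$. Since no node is copied or deleted,
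\[
 \varphi'(\kappa'^{-1}(T_1))=\kappa^{-1}(T).
\]

Take a deterministic bottom-up automaton for $Q$ with state set $S$. An $r$-context induces a function $S^r\to S$. For $t=\sigma'(s_1,\dotsc,s_n)$, the function induced by $\varphi'(t)$, and whether $\varphi'(t)$ is defined, are determined by $\sigma'$ and the same data for the $s_i$. Only finitely many functions occur, because the number of holes is bounded. Thus $Q'=\{t\mid\varphi'(t)\in Q\}$ is regular. Apply the induction hypothesis to $\kappa'^{-1}(T_1)\cap Q'$, and then apply $\varphi'$.
\end{proof}

Given letters $a_1,\dotsc,a_M$, not necessarily distinct, put
\[
 w(n)=a_1^{n_1}\dotsm a_M^{n_M}\qquad(n\in\N^M).
\]
For a set $X$ of positions of $w(n)$, let $\nu(X)\in\N^M$ count the elements of $X$ in each of the $M$ displayed factors.

\begin{lemma}\label{lem:pumping}
Fix a presentation of order $k$ of a language $L$. Let $n(m)\in\N^M$ satisfy $w(n(m))\in L$ for all $m$ in an infinite subset of $\N$. After restricting $m$ to a smaller infinite set, there are a subgroup $\Lambda\leq\Z^M$ and a constant $B$ with the following properties.
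\begin{enumerate}
\item Each $w(n(m))$ has a tower in which $\nu(X(u))$ is within distance $B$ of $\Lambda$ for every node $u$ of $t_k$.
\item For each $z\in\Lambda$ and all sufficiently large $m$, we have $n(m)+z\in\N^M$ and $w(n(m)+z)\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:closure} with the relabeling $i\mapsto a_i$ and $Q=1^*\dotsm M^*$. This reduces the lemma to the case in which the $a_i$ are distinct and $L\subseteq a_1^*\dotsm a_M^*$. The construction in that lemma also ensures that every tree of $\Reg$ starts a tower. The positions whose origin is a given node of $t_k$ now have a vector $\nu$ that depends only on the label of the node. Call it the \emph{weight} of the node. Then $\nu(X(u))$ is the total weight of the subtree at $u$, and $w(n)\in L$ if and only if some tree of $\Reg$ has weight $n$.

Fix a deterministic bottom-up automaton for $\Reg$ with $s$ states. A \emph{loop} is a subtree with one proper subtree removed, where the two roots carry the same state. A loop can be deleted, or inserted above any node carrying its state, without changing the states of other nodes.

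A tree of height at least $s(s+1)$ has a subtree of exactly that height. Some state occurs $s+2$ times on a longest path of this subtree, which gives $s+1$ disjoint loops of bounded size. Mark one node for each state occurring in the whole tree. One of these loops contains no marked node, and deleting it preserves the set of states that occur. Repeating this reduces each tree of $\Reg$ to a \emph{base tree} from a finite set by deleting loops from a finite set. The state of every deleted loop occurs in the base tree.

Do this for a tree of weight $n(m)$. Pass to a subsequence on which the base tree is constant and the multiplicity of each loop is either constant or tends to infinity. Let $\Lambda$ be generated by the weights of the loops of the second kind.

Rebuild a tree of weight $n(m)$ by stacking all loops with a given state above one fixed node of the base tree with that state. A subtree of the result consists of base nodes, complete copies of loops, and part of at most one further copy. This proves (i). For (ii), change the multiplicities that tend to infinity by fixed integers.
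\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We first construct a rough real function and use it to obtain a closed path $\gamma$ in $\R^d$. We then study towers of words that follow $\gamma$, and finally apply Lemma~\ref{lem:pumping} to such words.

\subsection{Jump Theorem}

An \emph{$r$-set} is a union of at most $r$ intervals $[a,b)\subseteq[0,1)$. The intersection or difference of an $r$-set and an $r'$-set is an $(r+r')$-set. We write $|X|$ for the measure of $X$. For a real or vector-valued function $g$ on $[0,1]$, put
\[
 g[X]=\sum_{[a,b)}\bigl(g(b)-g(a)\bigr),
\]
where the sum runs over the maximal intervals of $X$. This is additive on disjoint unions. For an $r$-set $X$ we have $|g[X]|\leq2r\|g\|$, where $\|g\|$ is the supremum norm. If $g$ is $A$-Lipschitz, then $|g[X]|\leq A|X|$.

Let $E$ be the Banach space of continuous real functions on $[0,1]$ that vanish at $0$ and $1$.

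\begin{definition}
An \emph{$r$-chain} is a sequence of $r$-sets
\[
 [0,1)=R_0\supseteq R_1\supseteq\dotsb\supseteq R_N=\varnothing.
\]
Its \emph{steps} are the sets $D_i=R_i\setminus R_{i+1}$ for $0\leq i<N$. Put $R_{ij}=R_i\setminus R_j$ for $i\leq j$. The chain is \emph{$(K,\varepsilon)$-tame} for $h\in E$ if
\[
 |h[R_{ij}]|\leq K|R_{ij}|+\varepsilon\qquad\text{whenever }i\leq j.
\]
A set $R$ is \emph{$\varepsilon$-one-sided} in an interval $J$ if the symmetric difference of $R\cap J$ and some initial or final segment of $J$ has measure at most $\varepsilon$. Both $\varnothing$ and $J$ count as segments.
\end{definition}

\begin{lemma}\label{lem:local}
Fix $J=[a,b)\subseteq[0,1)$, $r,K\geq1$, and $\rho>0$. Let $U(J,r,K,\rho)$ be the set of $h\in E$ for which there is $\varepsilon>0$ such that every $r$-chain that is $(K,\varepsilon)$-tame for $h$ satisfies
\begin{equation}\label{eq:local}
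 \sum_{i\in I}|D_i\cap J|\leq\rho,
 \qquad
 I=\{i\mid |D_i|\leq\varepsilon\text{ and $R_i$ is $\varepsilon$-one-sided in $J$}\}.
\end{equation}
Then $U(J,r,K,\rho)$ is open and dense in $E$.
\end{lemma}

\begin{proof}
If $\varepsilon$ works for $h$, so does every smaller positive number. If $\|h'-h\|\leq\varepsilon/(8r)$, then a chain that is $(K,\varepsilon/2)$-tame for $h'$ is $(K,\varepsilon)$-tame for $h$. Thus $\varepsilon/2$ works for $h'$, and the set is open.

For density, let $g\in E$ be piecewise linear with Lipschitz constant $A$. Put $K'=K+A$ and $S=\max\{1,4K'/\rho\}$. Divide $[a,b]$ into $2m$ equal closed cells. Let $z\in E$ vanish outside $J$ and have slopes $S$ and $-S$ alternately on the cells. Since $\|z\|\to0$ as $m\to\infty$, it suffices to show that $\varepsilon=\rho/(48m)$ works for $h=g+z$.

Consider a chain that is $(K,\varepsilon)$-tame for $h$. Then
\begin{equation}\label{eq:saw}
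 |z[R_{ij}]|\leq K'|R_{ij}|+\varepsilon.
\end{equation}
Put $\mu_i=|R_i\cap J|$. Consider first the indices $i\in I$ for which $R_i\cap J$ is within measure $\varepsilon$ of an initial segment. It is then within measure $2\varepsilon$ of $[a,a+\mu_i)$, so
\begin{equation}\label{eq:prefix}
 |z[R_i]-z(a+\mu_i)|\leq2S\varepsilon.
\end{equation}
Sort these indices into at most $2m$ classes according to the first cell that contains $a+\mu_i$.

Let $i$ and $j$ be the first and last indices of one class. Since $z$ is affine on the cell, \eqref{eq:saw} and \eqref{eq:prefix} give
\[
 S(\mu_i-\mu_j)=|z(a+\mu_i)-z(a+\mu_j)|\leq K'|R_{ij}|+(4S+1)\varepsilon.
\]
The contribution of this class to \eqref{eq:local} is therefore at most
\[
 \mu_i-\mu_j+|D_j|\leq\frac{K'}{S}|R_{ij}|+6\varepsilon.
\]
The sequence $(\mu_i)$ is nonincreasing, so the classes do not interleave and their sets $R_{ij}$ are disjoint. Their total contribution is at most $K'/S+12m\varepsilon$.

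The remaining indices of $I$ correspond to final segments. The same estimate applies to them, with $-z(b-\mu_i)$ in place of $z(a+\mu_i)$. Hence the sum in \eqref{eq:local} is at most $2K'/S+24m\varepsilon\leq\rho$.
\end{proof}

We now remove the one-sidedness condition. The point is that an $r$-set can have structure at only boundedly many scales.

\begin{theorem}[Jump Theorem]\label{thm:jump}
There is $h\in E$ with the following property. For all $r,K\geq1$ and $\eta>0$ there is $\delta>0$ such that, in every $r$-chain that is $(K,\delta)$-tame for $h$, the steps of measure at most $\delta$ have total measure at most $\eta$.
\end{theorem}

\begin{proof}
By the Baire category theorem, choose $h$ in all the sets $U(J,r,K,\rho)$ for which $K$, $\rho$, and the endpoints of $J$ are rational. It suffices to treat rational $K$ and $\eta$.

Put $\delta_0=1$. For $s=0,\dotsc,2r-1$, choose a finite partition $\mathcal J_s$ of $[0,1)$ into rational intervals of length less than $\delta_s$. Choose $\varepsilon_s>0$ that witnesses
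\[
 h\in U\bigl(J,r,K,\eta|J|/(2r)\bigr)\qquad\text{for every }J\in\mathcal J_s,
\]
and put $\delta_{s+1}=\min\{\delta_s,\varepsilon_s\}/(2r)$. Finally, put $\delta=\delta_{2r}$, so that $\delta\leq\varepsilon_s$ for every $s$.

Consider an $r$-chain that is $(K,\delta)$-tame for $h$, and fix $i$. There are at most $2r-1$ distances between consecutive endpoints of $R_i$. Hence for some $s<2r$ none of them lies in $[\delta_{s+1},\delta_s)$. Let $J\in\mathcal J_s$. Consecutive endpoints in $J$ are at distance less than $\delta_s$, hence less than $\delta_{s+1}$. All endpoints in $J$ thus lie in one interval of length at most $2r\delta_{s+1}\leq\varepsilon_s$. On either side of that interval, membership in $R_i$ is constant within $J$. It follows that $R_i$ is $\varepsilon_s$-one-sided in every $J\in\mathcal J_s$.

Consequently, a step of measure at most $\delta$ is counted in full by the sums \eqref{eq:local} for the intervals of some $\mathcal J_s$. The total measure of these steps is at most
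\[
 \sum_{s=0}^{2r-1}\sum_{J\in\mathcal J_s}\frac{\eta|J|}{2r}=\eta.\qedhere
\]
\end{proof}

\subsection{A generic closed path}

We regard $E^d$ as the space of closed paths in $\R^d$ based at $0$, and use Euclidean norms on $\R^d$ and $\R^2$.

\begin{proposition}\label{prop:path}
There is $\gamma\in E^d$ whose image spans $\R^d$ such that, for all $r\geq1$ and $\eta>0$, some $\varepsilon=\varepsilon(r,\eta)>0$ has the following property.

Let $\pi\colon\R^d\to\R^2$ be linear of norm at most $1$, and let $e$ be a standard basis vector with $|\pi e|\geq1/d$. Let $(R_i)$ be an $r$-chain with $|\pi\gamma[R_i]|\leq\varepsilon$ for all $i$. Then:
\begin{enumerate}
\item some step has measure greater than $\varepsilon$;
\item if $X$ is an $r$-set with $|\pi\gamma[X\cap D_i]|\leq\varepsilon$ for all $i$, then $|\det(\pi\gamma[X],\pi e)|\leq\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
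The property persists when $\varepsilon$ is decreased, and it suffices to consider rational $\eta$. The paths that span $\R^d$ form a nonempty open set. By the Baire category theorem, it is therefore enough to fix $r$, $\eta$, and $e$ and to show that the set of paths admitting a suitable $\varepsilon$ has dense interior.

Let $h$ be the function of Theorem~\ref{thm:jump}. The paths
\[
 \gamma_0=P+\theta he,\qquad P\in E^d\text{ piecewise linear},\quad0<\theta\leq1,
\]
are dense in $E^d$. Fix one of them, and let $A\geq1$ be a Lipschitz constant of $P$. Let $\delta$ be given by Theorem~\ref{thm:jump} for
\[
 r,\qquad K=dA/\theta,\qquad\eta'=\min\{1/2,\eta/(2A)\}.
\]
Choose $0<\varepsilon\leq\delta$ such that
\[
 d(4r+2)\varepsilon/\theta\leq\delta,
 \qquad
 (1/\delta+1)(6r+1)\varepsilon\leq\eta/2.
\]
We show that $\varepsilon$ works for every $\gamma$ with $\|\gamma-\gamma_0\|\leq\varepsilon$.

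Let $\pi$ and $(R_i)$ be as in the statement. Then $|\pi\gamma_0[R_i]|\leq(2r+1)\varepsilon$, and hence
\[
 \frac{\theta}{d}\,|h[R_{ij}]|
 \leq|\pi P[R_{ij}]|+|\pi\gamma_0[R_{ij}]|
 \leq A|R_{ij}|+(4r+2)\varepsilon.
\]
Thus the chain is $(K,\delta)$-tame for $h$. Call a step \emph{small} if its measure is at most $\delta$, and \emph{large} otherwise. The small steps have total measure at most $\eta'<1$. This proves (i).

For (ii), put $f(v)=\det(\pi v,\pi e)$. This linear form satisfies $f(e)=0$ and $|f(v)|\leq|\pi v|\leq|v|$. There are at most $1/\delta$ large steps, and each contributes at most $\varepsilon$ in absolute value to $f(\gamma[X])$. The small steps form at most $1/\delta+1$ maximal runs of consecutive steps. The union of such a run is a set $R_{ij}$, so its intersection $Y$ with $X$ is a $3r$-set. Therefore
\[
 |f(\gamma[Y])|\leq|f(\gamma_0[Y])|+6r\varepsilon
 =|f(P[Y])|+6r\varepsilon\leq A|Y|+6r\varepsilon.
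\]
Adding the contributions gives $|f(\gamma[X])|\leq A\eta'+(1/\delta+1)(6r+1)\varepsilon\leq\eta$.
\end{proof}

We fix this path $\gamma$ for the rest of the section.

\subsection{Descent Theorem}

A \emph{placement} of a nonempty word is a partition of $[0,1)$ into intervals $[a,b)$, one for each position, in the order of the positions. Its \emph{mesh} is the greatest length of these intervals. Given a placement, we identify a set of positions with the union of its intervals. Each set $X(u)$ then becomes a $c$-set, with $c$ as in Lemma~\ref{lem:tower}.

\begin{theorem}[Descent Theorem]\label{thm:descent}
For each presentation of order $k\geq1$ of a language of words there is $\varepsilon>0$ with the following property. Let $t_k,\dotsc,t_0$ be a tower, and let $t_0$ have a placement of mesh at most $\varepsilon$. Suppose that $H$ is a linear subspace of $\R^d$ such that $\gamma[X(u)]$ is within distance $\varepsilon$ of $H$ for every node $u$ of $t_k$. Then $\dim H\geq d-1$. If $t_k$ is monadic, then $H=\R^d$.
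\end{theorem}

\begin{proof}
Since $\gamma$ spans $\R^d$, compactness gives $\varepsilon_0>0$ such that
\begin{equation}\label{eq:span}
 \max_\tau|\langle v,\gamma(\tau)\rangle|>2\varepsilon_0\qquad\text{for every unit vector }v.
\end{equation}
With the notation of Proposition~\ref{prop:path}, define
\[
 \varepsilon_j=\frac1{2c}\,\varepsilon\Bigl(c,\frac{\varepsilon_{j-1}}{2d}\Bigr)\qquad(1\leq j\leq k).
\]
Choose $0<\varepsilon\leq\min_j\varepsilon_j$ so that $|\tau-\tau'|\leq\varepsilon$ implies $|\gamma(\tau)-\gamma(\tau')|\leq\min_j\varepsilon_j$.

\proofheading{The general case}
Suppose that $\dim H\leq d-2$. Let $\pi$ be the orthogonal projection onto a plane orthogonal to $H$, identified isometrically with $\R^2$. By the Cauchy--Binet formula, the squares of the $2\times2$ minors of $\pi$ sum to $1$. Hence there are standard basis vectors $e,e'$ with $|\det(\pi e,\pi e')|\geq1/d$. Both $|\pi e|$ and $|\pi e'|$ lie in $[1/d,1]$, and Cramer's rule gives
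\begin{equation}\label{eq:cramer}
 |v|\leq d\bigl(|\det(v,\pi e)|+|\det(v,\pi e')|\bigr)\qquad(v\in\R^2).
\end{equation}

We prove by descending induction on $j$ that
\begin{equation}\label{eq:neutral}
 |\pi\gamma[X(u)]|\leq\varepsilon_j\qquad\text{for every node $u$ of $t_j$}.
\end{equation}
For $j=k$ this follows from the hypothesis. Assume it for some $j\geq1$, and let $x$ be a node of $t_{j-1}$. Let $u_0,\dotsc,u_l$ be the path in $t_j$ from the root to the origin of $x$. The sets $R_i=X(u_i)$, followed by $R_{l+1}=\varnothing$, form a $c$-chain with $|\pi\gamma[R_i]|\leq\varepsilon_j$.

The step $D_i$ consists of the positions with origin $u_i$ and the sets $X(v)$ for the children $v$ of $u_i$ that are not on the path. By Lemma~\ref{lem:tower}(iii), each such $X(v)$ is contained in $X(x)$ or is disjoint from it. Thus $X(x)\cap D_i$ is a disjoint union of at most $c$ positions and at most $c$ complete sets $X(v)$. It follows that
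\[
 |\pi\gamma[X(x)\cap D_i]|\leq2c\varepsilon_j.
\]
Apply Proposition~\ref{prop:path}(ii) to $X(x)$, once with $e$ and once with $e'$. Together with \eqref{eq:cramer}, this gives $|\pi\gamma[X(x)]|\leq\varepsilon_{j-1}$ and completes the induction.

For $j=0$, the sets $X(u)$ include $[\tau,1)$ for every left endpoint $\tau$ of the placement. Since $\gamma(1)=0$, \eqref{eq:neutral} gives $|\pi\gamma(\tau)|\leq\varepsilon_0$ at these points. By the choice of $\varepsilon$, we obtain $\|\pi\gamma\|\leq2\varepsilon_0$, contrary to \eqref{eq:span}.

\proofheading{The monadic case}
Suppose that $t_k$ is monadic and $H\neq\R^d$. Let $\pi$ be the orthogonal projection onto a line orthogonal to $H$, identified with an axis of $\R^2$. Some standard basis vector $e$ satisfies $|\pi e|\geq1/d$. The sets $X(u)$ along $t_k$, followed by $\varnothing$, form a $c$-chain with $|\pi\gamma[X(u)]|\leq\varepsilon_k$. Every step consists of at most $c$ positions, so its measure is at most $c\varepsilon_k$. This contradicts Proposition~\ref{prop:path}(i).
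\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a presentation of positive order for each $L_i$. For $i>p$, use Proposition~\ref{prop:inclusions}(i) to choose one in which $\Reg$ consists of monadic trees. Choose $c$ as in Lemma~\ref{lem:tower} and $\varepsilon$ as in Theorem~\ref{thm:descent}, valid for all these presentations. Put $\varepsilon'=\varepsilon/(4c)$.

\proofheading{A word that follows $\gamma$}
There are a word $a_1\dotsm a_M\in W_\psi$, a number $\lambda>0$, and points $0=\tau_0<\dotsb<\tau_M=1$ with $\tau_j-\tau_{j-1}\leq\varepsilon$ such that
\begin{equation}\label{eq:follow}
 \Bigl|\lambda\sum_{s\leq l}\psi(a_s)-\gamma(\tau)\Bigr|<\varepsilon'
 \qquad\bigl(\tau\in[\tau_{j-1},\tau_j],\ l\in\{j-1,j\}\bigr).
\end{equation}
Indeed, cut $[0,1]$ into intervals of length at most $\varepsilon$ on each of which $\gamma$ has oscillation less than $\varepsilon'/3$. Round the values of $\gamma$ at the cut points to nearest points of $\lambda\Z^d$, and join consecutive points by shortest paths in this grid. Since $\psi$ is surjective, we may replace each grid step $\pm\lambda e$ by a fixed word of value $\pm e$, and append to each path a fixed nonempty word of value $0$. Divide each interval equally among the letters of its word. The left-hand side of \eqref{eq:follow} is then at most $2\varepsilon'/3+O(\lambda)$, so every sufficiently small $\lambda$ works.

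\proofheading{Generic exponents}
Define $\Psi\colon\R^M\to\R^d$ by $\Psi(n)=\sum_jn_j\psi(a_j)$, so that $\psi(w(n))=\Psi(n)$ for $n\in\N^M$. The kernel of $\Psi$ is a rational subspace containing $(1,\dotsc,1)$. Choose $\alpha\in\ker\Psi$ with positive coordinates that lies in none of the countably many proper rational subspaces of $\ker\Psi$. We take $\alpha$ so close to $(1,\dotsc,1)$ that \eqref{eq:follow} remains true with $\alpha_s\psi(a_s)$ in place of $\psi(a_s)$.

Choose $n(m)\in\Z^M\cap\ker\Psi$ such that $n(m)-m\alpha$ is bounded. For large $m$, the coordinates of $n(m)$ are positive, and $w(n(m))\in W_\psi$ belongs to every $L_i$. Place this word by dividing $[\tau_{j-1},\tau_j)$ into $n_j(m)$ equal parts. The mesh is at most $\varepsilon$.

If a prefix $v$ ends at $\tau\in[\tau_{j-1},\tau_j]$, then $\psi(v)$ is a convex combination of the values of the prefixes ending at $\tau_{j-1}$ and $\tau_j$. Hence, for large $m$, all prefixes satisfy $|(\lambda/m)\psi(v)-\gamma(\tau)|\leq\varepsilon'$. Every union $X$ of at most $c$ intervals of positions therefore satisfies
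\begin{equation}\label{eq:approx}
 \Bigl|\frac{\lambda}{m}\Psi(\nu(X))-\gamma[X]\Bigr|\leq2c\varepsilon'=\frac{\varepsilon}{2}.
\end{equation}

\proofheading{The contribution of one language}
Apply Lemma~\ref{lem:pumping} to $L_1,\dotsc,L_q$ in turn, passing to a further subsequence each time. Let $\Lambda_i\leq\Z^M$ be the resulting subgroups, let $U_i$ be the real span of $\Lambda_i$, and put $H_i=\Psi(U_i)$.

By Lemma~\ref{lem:pumping}(i) at the root, $n(m)$ stays at bounded distance from $U_i$. Thus $\alpha\in U_i$. The subspace $U_i\cap\ker\Psi$ is rational and contains $\alpha$, so it equals $\ker\Psi$. Consequently,
\begin{equation}\label{eq:saturated}
 U_i=\Psi^{-1}(H_i).
\end{equation}

In the towers supplied by Lemma~\ref{lem:pumping}(i), the vectors $\Psi(\nu(X(u)))$ for the nodes $u$ of $t_k$ stay at bounded distance from $H_i$. By \eqref{eq:approx}, all the corresponding vectors $\gamma[X(u)]$ are within distance $\varepsilon$ of $H_i$ once $m$ is large. These are towers of the presentations fixed at the beginning, so Theorem~\ref{thm:descent} applies. It gives $\dim H_i\geq d-1$ for $i\leq p$ and $H_i=\R^d$ for $i>p$.

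\proofheading{The intersection}
Put $H=\bigcap_iH_i$ and $\Lambda=\bigcap_i\Lambda_i$. Then $\dim H\geq d-p$. Each $\Lambda_i$ has finite index in $\Z^M\cap U_i$. Hence $\Lambda$ spans the rational subspace $\bigcap_iU_i$, which equals $\Psi^{-1}(H)$ by \eqref{eq:saturated}. Since $H$ lies in the image of $\Psi$, the subgroup $\Psi(\Lambda)\leq\Z^d$ spans $H$. Its rank is therefore at least $d-p$.

Finally, let $z\in\Lambda$. By Lemma~\ref{lem:pumping}(ii), the word $w(n(m)+z)$ belongs to every $L_i$ for sufficiently large $m$, and its value is $\Psi(z)$. Thus $\Psi(\Lambda)\subseteq\psi(L_1\cap\dotsb\cap L_q)$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $j$, a pushdown automaton can keep track of the $j$-th coordinate of $\psi$ and check that it ends at zero. Hence $W_\psi$ is an intersection of $d$ context-free languages.

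Conversely, let $W_\psi=L_1\cap\dotsb\cap L_p$ with $L_i\in\LM$. We have $p\geq1$ because $W_\psi\neq\Sigma^*$, and we may assume $L_i\subseteq\Sigma^*$ by Lemma~\ref{lem:closure}. By Theorem~\ref{thm:A} with $q=p$, the set $\psi(W_\psi)=\{0\}$ contains a subgroup of rank at least $d-p$. Thus $p\geq d$.

The language $\MIX_n$ equals $W_\psi$ when $\psi$ sends $a_1,\dotsc,a_{n-1}$ to the standard basis of $\Z^{n-1}$ and $a_n$ to $(-1,\dotsc,-1)$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item No word problem of $\Z^2$ belongs to $\LM$. In particular, $\MIX$ belongs neither to $\MCFLwn$ nor to Weir's control hierarchy.
\item If $\CFL\subseteq\mathcal C\subseteq\LM$, then the intersections of $p$ languages in $\mathcal C$ form a strictly increasing hierarchy as $p$ grows.
\item The language $\MIX_2$ is not a finite intersection of languages generated by non-branching MCFGs.
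\item If a word problem of a finitely generated group $G$ is an intersection of $p$ languages in $\MCFLwn$, then $G$ has no subgroup isomorphic to $\Z^{p+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (i) and (ii) follow from Theorem~\ref{thm:B} and Proposition~\ref{prop:inclusions}. Assertion (iii) is Theorem~\ref{thm:A} with $d=1$ and $p=0$.

For (iv), a word problem of a finitely generated subgroup is an inverse homomorphic image of the given word problem of $G$. Inverse images commute with intersections, and $\MCFLwn$ is closed under inverse homomorphisms \cite[Theorem~15]{SK08}. A subgroup $\Z^{p+1}$ would therefore contradict Theorem~\ref{thm:B}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For describing the word problem of $\Z^d$ as an intersection, the whole linear macro hierarchy is no more economical than the context-free languages: exactly $d$ languages are needed. General MCFGs behave differently, since one of them generates $\MIX$ \cite{Sal15}.

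Our proof uses the absence of copying twice. It bounds the number of intervals in Lemma~\ref{lem:tower}, and it makes letter counts additive in Lemma~\ref{lem:pumping}. The argument therefore does not cover indexed grammars, and we have not settled the corresponding intersection problem.

\begin{openproblem}
Is there $n\geq4$ for which $\MIX_n$ is an intersection of fewer than $n-1$ indexed languages?
\end{openproblem}

\appendix

\section{Well-nested grammars}\label{app:wn}

A rule of an MCFG has the form
\[
 A(\alpha_1,\dotsc,\alpha_r)\gets B_1(x_{1,1},\dotsc,x_{1,r_1}),\dotsc,B_n(x_{n,1},\dotsc,x_{n,r_n}),
\]
where the $\alpha_j$ are words in terminals and variables, and no variable is used twice. It derives a tuple from $A$ by substituting tuples derived from the $B_i$. The start symbol derives $1$-tuples. The grammar is \emph{non-branching} if $n\leq1$ in every rule. It is \emph{well-nested} if, in every rule, the word $\alpha_1\dotsm\alpha_r$ contains all variables of each $B_i$ in their given order and has no subsequence $x_{i,j}x_{i',j'}x_{i,l}x_{i',l'}$ with $i\neq i'$.

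\begin{proof}[Proof of Proposition~\ref{prop:inclusions}(i)]
Regard each rule of a well-nested MCFG as a symbol of rank $n$. Let $\Reg$ be the regular language of derivation trees from the start symbol, each with a new root $\top$. The intermediate alphabet consists of the terminals and $\bot$, all of rank $0$, together with a binary symbol $\circ$ and the unary symbol $\top$.

Fix a rule. Call a factor of $\alpha_1y_1\alpha_2\dotsm y_{r-1}\alpha_r$ \emph{closed} if, for each $i$, it contains all or none of the variables of $B_i$. We define a term $\langle s\rangle$ for each closed factor $s$. If $s$ is empty, put $\langle s\rangle=\bot$. If $s=as'$, where $a$ is a terminal or a hole, put $\langle s\rangle=\circ(a,\langle s'\rangle)$. Otherwise,
\[
 s=x_{i,1}s_1x_{i,2}\dotsm s_{r_i-1}x_{i,r_i}s'
\]
for some $i$. The variables of another atom cannot meet two of the factors $s_1,\dotsc,s_{r_i-1},s'$, since this would give a forbidden subsequence. These factors are thus closed, and we put
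\[
 \langle s\rangle=\circ\bigl(x_i(\langle s_1\rangle,\dotsc,\langle s_{r_i-1}\rangle),\langle s'\rangle\bigr).
\]

Let $\varphi_2$ send the rule to $\langle\alpha_1y_1\dotsm y_{r-1}\alpha_r\rangle$ and send $\top$ to $\top(x_1)$. By induction, it sends a derivation tree of $(w_1,\dotsc,w_r)$ to a context whose leaves, ignoring $\bot$, spell $w_1y_1\dotsm y_{r-1}w_r$. The morphism $\varphi_1$ given by
\[
 a\mapsto a(y_1),\qquad\bot\mapsto y_1,\qquad\circ\mapsto x_1(x_2(y_1)),\qquad\top\mapsto x_1(\#)
\]
reads off the leaves. Hence the generated language is $\varphi_1(\varphi_2(\Reg))$.

Every non-branching MCFG is equivalent to a non-branching well-nested MCFG \cite[Corollary~1]{KMSY11}. For such a grammar, all trees of $\Reg$ are monadic.
\end{proof}

\section{Control grammars}\label{app:weir}

Consider a context-free grammar with production set $P$ in which each production has at most one distinguished nonterminal occurrence on its right-hand side. The distinguished edges partition a derivation tree, labeled by productions, into maximal downward paths called \emph{spines}. A \emph{control language} $C\subseteq P^*$ admits those derivation trees in which every spine spells a word of $C$. The first level of Weir's hierarchy is $\CFL$. Each further level consists of the languages generated under control languages from the preceding level \cite{Wei92}.

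\begin{proof}[Proof of Proposition~\ref{prop:inclusions}(ii)]
We show that control by $C\in\LM_k$ produces a language in $\LM_{k+1}$. This suffices, since control by $P^*\in\LM_0$ produces every context-free language.

For $\pi\in P$, let $b(\pi)$ be its number of undistinguished nonterminal occurrences on the right-hand side, and put $b(\#)=0$. Extend $b$ backwards through a presentation of $C$. For a morphism $\varphi$ from $\Gamma$ to $\Delta$, let $b(\sigma)$ be the sum of $b$ over the $\Delta$-labeled nodes of $\varphi_\sigma$.

Increase the rank of each symbol $\sigma$ by $b(\sigma)$, and call the edges to the new children \emph{extra}. Deleting the extra edges cuts a tree into \emph{blocks}, which are trees over the original alphabet. For a tree language $T$, let $T^+$ consist of the trees all of whose blocks lie in $T$. If $T$ is regular, so is $T^+$.

Define $\varphi^+_\sigma$ by giving each $\Delta$-labeled node of $\varphi_\sigma$ its extra children, which are leaves labeled by the $b(\sigma)$ new variables. Then $\varphi^+$ applies $\varphi$ to the root block and attaches the images of the remaining subtrees. It does so through a bijection between the extra edges of that block and those of its image. Induction on the number of blocks gives $\varphi^+(T^+)=\varphi(T)^+$. Hence $C^+$ has a presentation of order $k$.

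Write derivation trees with the distinguished child first, using $\#$ as the first child when there is none. They form a regular tree language, whose intersection with $C^+$ is the set of admitted trees. By Lemma~\ref{lem:closure}, this set has a presentation of order $k$.

Add a new root $\top$ and apply one further morphism. It sends $\top$ to $x_1(\#)$ and $\#$ to $y_1$. It sends a production $A\to w_0B_1w_1\dotsm B_nw_n$ to the monadic context $w_0x_{i_1}w_1\dotsm x_{i_n}w_ny_1$, where $i_l$ is the index of the child for $B_l$; if there is no distinguished occurrence, $x_1$ is prefixed. The image is the generated language.
\end{proof}

\begin{example}
Let $D$ be a context-free language, so that $D\in\LM_1$. Consider the well-nested rules
\[
 S(x\,\$\,y\,\$\,z)\gets A(x,y,z),\qquad A(ax,ay,az)\gets A(x,y,z)\quad(a\text{ a letter}),
\]
together with a rule deriving three empty words from $A$. Their derivation trees can be identified with words carrying an additional root. Applying the two morphisms of Appendix~\ref{app:wn} only to the trees that come from $D$ shows that
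\[
 \{w\,\$\,w\,\$\,w\mid w\in D\}\in\LM_3.
\]
When $D$ is a Dyck language, this language is not indexed, by the triple-copying theorem of Engelfriet and Skyum \cite{ESk76}; see \cite[Appendix~F]{Yuy26}.
\end{example}

\end{document}
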